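\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{subsection}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\eW}{\widetilde W}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\bG}{\mathbf G}
\newcommand{\bB}{\mathbf B}
\newcommand{\bT}{\mathbf T}
\newcommand{\bU}{\mathbf U}
\newcommand{\bI}{\mathbf I}
\newcommand{\bK}{\mathbf K}
\newcommand{\sC}{\mathsf C}
\newcommand{\sE}{\mathsf E}
\newcommand{\hD}{\widehat\Delta}
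\newcommand{\hM}{\widehat M}
\newcommand{\val}{\operatorname{val}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sm}[1]{\left(\begin{smallmatrix}#1\end{smallmatrix}\right)}

\begin{document}

\title[ADLVs in the $w_0$-position and Kostant's cascade]{Affine Deligne--Lusztig varieties in the $w_0$-position and Kostant's cascade}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine in closed form all $b$ for which the affine Deligne--Lusztig variety $X_x(b)$ is nonempty, when $x=t^\lambda w_0$ lies in the shrunken dominant Weyl chamber. The answer consists of an inequality given by Kostant's cascade and a short list of excluded patterns on the Dynkin diagram. For split groups of type $A$, we treat the entire dominant chamber.
\end{abstract}

\maketitle

\section{Introduction}

An affine Deligne--Lusztig variety $X_x(b)$ in the affine flag variety is nonempty exactly when the Iwahori double coset of $x$ meets the $\sigma$-conjugacy class of $b$. These varieties thereby record which Newton strata meet which Kottwitz--Rapoport strata in reductions of Shimura varieties and in moduli of shtukas. For fixed $x$, the classes which occur have a unique maximum. However, they need not form an interval, and the gaps are hard to locate.

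This paper locates all of the gaps for the elements $x_0=t^\lambda w_0$ studied by Mili\'cevi\'c, Schwer, and Thomas \cite{MST2}, where $w_0$ is the longest element of the finite Weyl group. We replace their sufficient condition for nonemptiness by an explicit condition which is necessary and sufficient.

\subsection{History of the problem}

The nonemptiness problem was shaped by the conjectures of G\"ortz, Haines, Kottwitz, and Reuman \cite{GHKR}, and was solved for basic $b$ by G\"ortz, He, and Nie \cite{GHN}. Beazley \cite{Be} solved it for all $b$ in the group $SL_3$, where the elements $t^\lambda w_0$ already exhibit gaps.

Suppose that $x_0=t^\lambda w_0$ lies in the shrunken dominant chamber and has the same Kottwitz point as $b$. Extending \cite{MST1}, Theorem 1.2 of \cite{MST2} states that $X_{x_0}(b)\neq\emptyset$ if the Newton point satisfies $\nu_b\leq\lambda-2\check\rho$ and the associated parabolic subgroup has rank $0$, rank $1$, or full rank. Using the cordial elements of Mili\'cevi\'c and Viehmann \cite{MV}, He \cite[Cor.~6.4]{He21} obtained this conclusion with no condition on the parabolic subgroup. His theorem also covers other shrunken alcoves, but for $x_0$ it requires the same bound $\lambda-2\check\rho$.

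Above this bound, the maximal Newton point is known from the quantum Bruhat graph, by work of Mili\'cevi\'c \cite{Mil}, Sadhukhan \cite{Sad}, and Schremmer \cite{Sch1}. If $\langle\alpha,\lambda\rangle\geq 2\operatorname{rk}G+14$ for all positive roots $\alpha$, then Schremmer \cite{Sch2} shows that nonemptiness is equivalent to the existence of an increasing path of prescribed weight in the double Bruhat graph. That result applies to all sufficiently regular elements, and leaves the problem of deciding which weights occur.

\subsection{Main results and key ideas}\label{sec:results}

Let $G$ be split, with irreducible root system $\Phi$ of rank $n$. Write $\alpha_i$ and $\omega_i$ for the simple roots and fundamental weights, numbered as in Bourbaki, and put $\lambda_i=\langle\alpha_i,\lambda\rangle$. The alcove of $x_0=t^\lambda w_0$ is in the dominant chamber if and only if all $\lambda_i\geq1$, and in the shrunken dominant chamber if and only if all $\lambda_i\geq2$.

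\emph{Kostant's cascade} $\cB$ is defined recursively. It consists of the highest root of each irreducible component, together with the cascade of the subsystem orthogonal to these roots. Put
\[
h=\sum_{\beta\in\cB}\beta^\vee=\sum_i h_i\alpha_i^\vee,\qquad \epsilon_i=\langle\alpha_i,h\rangle,\qquad
\delta_i(b)=\big\lceil\langle\omega_i,\lambda-h-\nu_b\rangle\big\rceil .
\]
Define $i^*$ by $w_0\alpha_i=-\alpha_{i^*}$. We call a node $i$ \emph{paired} if $i\neq i^*$, and \emph{square} if $\epsilon_i=-2$. In types $B_{2m}$, $C_n$, and $F_4$, the \emph{tail} is the path $(j_1,\dots,j_k)$ listed in Table~\ref{tab}. The last column of the table is explained in Section~\ref{sec:cascade}.

\begin{table}[ht]
\centering\small
\begin{tabular}{l|l|l|l|l}
type & $h_1,\dots,h_n$ & $\epsilon_1,\dots,\epsilon_n$ & tail & $\sE$\\ \hline
$A_{2m-1}$ & $1,2,\dots,m,\dots,2,1$ & $0,\dots,0,2,0,\dots,0$ & & $m\pm1$\\
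$A_{2m}$ & $1,2,\dots,m,m,\dots,2,1$ & $0,\dots,0,1,1,0,\dots,0$ & & $m,m+1$\\
$B_{2m}$ & $2,2,\dots,2m-2,2m-2,2m,m$ & $2,-2,\dots,-2,2,0$ & $n,n-1$ & $n$\\
$B_{2m+1}$ & $2,2,4,4,\dots,2m,2m,m+1$ & $2,-2,\dots,-2,2$ & & $n-1$\\
$C_n$ & $1,2,\dots,n$ & $0,\dots,0,2$ & $1,\dots,n$ & $n-1$\\
$D_{2m}$ & $2,2,\dots,2m-2,2m-2,m,m$ & $2,-2,\dots,-2,2,2$ & & $n-2$\\
$D_{2m+1}$ & $2,2,\dots,2m-2,2m-2,2m,m,m$ & $2,-2,\dots,-2,2,0,0$ & & $n-1,n$\\
$E_6$ & $2,2,4,6,4,2$ & $0,-2,0,2,0,0$ & & $3,5$\\
$E_7$ & $2,5,6,8,7,4,3$ & $-2,2,2,-2,2,-2,2$ & & $4$\\
$E_8$ & $4,8,10,14,12,8,6,2$ & $-2,2,2,-2,2,-2,2,-2$ & & $4$\\
$F_4$ & $2,6,4,2$ & $-2,2,0,0$ & $4,3,2$ & $3$\\
$G_2$ & $2,2$ & $2,-2$ & & $2$
\end{tabular}
\smallskip
\caption{Data attached to the cascade.}\label{tab}
\end{table}

\begin{definition}
A vector $\delta\in(\Z\cup\{\infty\})^n$ is \emph{admissible} if:
\begin{enumerate}
\item[(A1)] $\delta_i\geq0$ for all $i$;
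\item[(A2)] $\delta_i=0$ if and only if $\delta_{i^*}=0$;
\item[(A3)] $\delta_i\neq1$ for every square node $i$; and
\item[(A4)] if there is a tail, the word $(0,\delta_{j_1},\dots,\delta_{j_k})$ has no consecutive subword
\[
(0,a,1)\text{ or }(1,a,0)\text{ with }a\geq2,\qquad (1,2,a,1)\text{ or }(1,a,2,1)\text{ with }a\geq3.
\]
\end{enumerate}
\end{definition}

\begin{thm}\label{thm:main}
Let $x_0=t^\lambda w_0$ be in the shrunken dominant Weyl chamber, and let $b\in G(F)$. Then $X_{x_0}(b)\neq\emptyset$ if and only if $\kappa_G(b)=\kappa_G(x_0)$ and $\delta(b)$ is admissible.
\end{thm}

Condition (A1) is the known bound by the maximal Newton point, and the other three conditions describe the gaps. For $GL_N$, the coweight $h$ is $(1,\dots,1,-1,\dots,-1)$, with a zero in the middle if $N$ is odd. The theorem then says that a Newton polygon $\nu_b\leq\lambda-h$ occurs exactly when the set of integers at which it touches the polygon of $\lambda-h$ is symmetric under $i\mapsto N-i$.

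Define the \emph{level} $r_i$ to be $2$ if $i$ is square or lies in the tail, $1$ if $i$ is paired, and $0$ otherwise. Put $\zeta=\sum r_i\alpha_i^\vee$.

\begin{corollary}\label{cor:shift}
Let $x_0$ be as in Theorem~\ref{thm:main}. If $\kappa_G(b)=\kappa_G(x_0)$ and $\nu_b\leq\lambda-(h+\zeta)$, then $X_{x_0}(b)\neq\emptyset$. We have $h+\zeta\leq2\check\rho$. In simply-laced types, $h+\zeta$ is the least element of the coroot lattice for which the first assertion holds for all such $x_0$.
\end{corollary}

In particular, we recover \cite[Thm.~1.2]{MST2}. The coefficients of $2\check\rho$ grow quadratically with the rank, whereas those of $h+\zeta$ grow linearly. At the branch node of $E_8$, they are $270$ and $16$, respectively.

Our next result weakens the shrunken hypothesis, and removes it entirely in type $A$.

\begin{thm}\label{thm:strips}
Let $x_0=t^\lambda w_0$ be in the dominant Weyl chamber.
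\begin{enumerate}
\item The conclusion of Theorem~\ref{thm:main} holds provided that
\begin{equation}\tag{H}\label{eq:H}
\lambda_i\geq2\quad\text{whenever } r_i=2 \text{ or } \epsilon_i=1.
\end{equation}
\item In type $A_{2m}$, put $J=\{i\in\{m,m+1\}\mid\lambda_i=1\}$ and $\delta_0=0$. The conclusion of Theorem~\ref{thm:main} holds with one change. If $J\neq\emptyset$ and $\delta_{m-1}(b)=0$, then \textup{(A2)} for the pair $\{m,m+1\}$ is replaced by the condition that $\delta_i(b)=0$ for all $i\in J$.
\end{enumerate}
\end{thm}

Finally, we treat the remaining simple groups over $\F_q$, such as unitary groups and restrictions of scalars. For a $\sigma$-orbit $o$ of nodes, put $\omega_o=\sum_{i\in o}\omega_i$ and $\delta_o(b)=\lceil\langle\omega_o,\lambda-h-\nu_b\rangle\rceil$.

\begin{thm}\label{thm:nonsplit}
Let $G$ be adjoint and $\F_q$-simple but not split, and let $x_0=t^\lambda w_0$ be in the shrunken dominant Weyl chamber. Then $X_{x_0}(b)\neq\emptyset$ if and only if $\kappa_G(b)=\kappa_G(x_0)$ and, for every orbit $o$:
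\begin{enumerate}
\item $\delta_o(b)\geq0$;
\item $\delta_o(b)=0$ if and only if $\delta_{o^*}(b)=0$; and
\item $\delta_o(b)\neq1$ if $o$ consists of square nodes, or if $o=o^*$ consists of paired nodes.
\end{enumerate}
\end{thm}

The proofs have three ingredients. First, following He \cite{He25}, we trade $\sigma$-conjugacy for ordinary conjugacy in a complex loop group. Newton points are then read from valuations of fundamental characters, as in Kottwitz \cite{Kot}. Second, we show that on the double coset of $x_0$, these characters are approximated by generalized minors of an element $g\equiv1\bmod t$. Each minor is an entry of a $2\times2$ matrix whose determinant is a product of the neighboring minors. The gaps come from the symmetry $g\mapsto g^{-1}$, which transposes these matrices. Third, we use rank one subgroups to adjust the minors one or two at a time. This construction works in families, and so the implicit function theorem absorbs the error in the approximation.

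The lowest order terms of these minors are classical semi-invariants of the Borel subalgebra, studied by Kostant \cite{Kos} and Joseph \cite{Jo1}. The fact that some of them are squares is due to Joseph. The types with a tail are also those excluded from his construction of a slice in \cite{Jo2}.

\subsection{Discussion of the general case}

It would be natural to hope that Theorem~\ref{thm:main} holds throughout the dominant chamber. This is false, as Theorem~\ref{thm:strips}(2) and Example~\ref{ex:fail} show. We do not determine the answer when $\lambda_i=1$ at a node of level $2$, since the minors then no longer approximate the characters to the required precision. We also do not compute dimensions. Our constructions use the fact that $-w_0$ permutes the simple roots, and so do not directly extend to other spherical directions.

The arguments use the local field only through Theorem~\ref{thm:reduction} and the classification of $\sigma$-conjugacy classes. Our results therefore also hold for unramified groups over $p$-adic fields.

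\subsection{Organization of the paper}

Section~\ref{sec:prelim} collects notation and the results we quote. Section~\ref{sec:traces} converts the nonemptiness problem into a question about traces. Section~\ref{sec:minors} studies generalized minors and compares them with traces, and Section~\ref{sec:construct} constructs elements with prescribed minors. We prove the results for split groups in Section~\ref{sec:proofs}, and Theorem~\ref{thm:nonsplit} in Section~\ref{sec:nonsplit}.

\section{Preliminaries}\label{sec:prelim}

We fix notation in Section~\ref{sec:notation}, record properties of the cascade in Section~\ref{sec:cascade}, and recall the reduction method in Section~\ref{sec:reduction}.

\subsection{Notation}\label{sec:notation}

Until Section~\ref{sec:nonsplit}, let $G$ be a split connected reductive group over $\F_q$ with split maximal torus $T$, irreducible root system $\Phi$, and Weyl group $W$. Let $F=\overline\F_q((t))$, with Frobenius $\sigma$, and let $\eW=X_*(T)\rtimes W$. The base alcove lies in the dominant chamber, and $I$ is its Iwahori subgroup. For $x\in\eW$ and $b\in G(F)$,
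\[
X_x(b)=\{g\in G(F)/I\mid g^{-1}b\sigma(g)\in IxI\}.
\]
The $\sigma$-conjugacy class of $b$ is determined by its dominant Newton point $\nu_b$ and its Kottwitz point $\kappa_G(b)$. Nonemptiness forces $\kappa_G(b)=\kappa_G(x)$. Given this equality, it can be tested in the adjoint group \cite[Sec.~2]{GHN}, and so we assume that $G$ is adjoint.

Put $a_{ij}=-\langle\alpha_i,\alpha_j^\vee\rangle$, which is non-negative for $i\neq j$. We write $\nu\leq\mu$ if $\langle\omega_i,\nu\rangle\leq\langle\omega_i,\mu\rangle$ for all $i$. A node $i$ is a \emph{break} of a dominant rational coweight $\nu$ if $\langle\alpha_i,\nu\rangle>0$. The following facts are standard.

\begin{lemma}\label{lem:breaks}
\begin{enumerate}
\item If $\nu,\mu$ are dominant and $\langle\omega_i,\nu\rangle\leq\langle\omega_i,\mu\rangle$ at every break $i$ of $\nu$, then $\nu\leq\mu$.
\item If $\kappa_G(b)=\kappa_G(t^\lambda)$, then $\langle\omega_i,\lambda-\nu_b\rangle\in\Z$ at every break $i$ of $\nu_b$.
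\end{enumerate}
\end{lemma}

\begin{proof}
Write $\mu-\nu=\eta_+-\eta_-$, where $\eta_\pm$ are non-negative combinations of disjoint sets of simple coroots. Then $\eta_-$ involves no break of $\nu$. For an invariant inner product we get $(\eta_-,\eta_-)=(\eta_-,\eta_+)-(\eta_-,\mu)\leq0$, which proves (1).

For (2), represent the class of $b$ by an element $t^\eta v$ such that $\nu_b$ is the average of $\eta$ under $v$; see \cite[Sec.~7.2]{GHKR}. Since $v$ fixes $\nu_b$, it fixes $\omega_i$ at each break. Hence $\langle\omega_i,\lambda-\nu_b\rangle=\langle\omega_i,\lambda-\eta\rangle$, and $\lambda-\eta$ lies in the coroot lattice.
\end{proof}

\subsection{The cascade}\label{sec:cascade}

Let $\bG$ be the simply connected complex group with root system $\Phi$. Let $\bB=\bT\bU$ be the Borel subgroup for the positive roots, with Lie algebra $\mathfrak b\subset\mathfrak g$, and let $\bU^-$ be opposite to $\bU$. Choose root vectors $e_\alpha\in\mathfrak g$.

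\begin{thm}[{\cite[Thm.~1.8, Prop.~1.10, Thm.~2.8]{Kos}}]\label{thm:kostant}
The roots in $\cB$ are strongly orthogonal, and $w_0=\prod_{\beta\in\cB}s_\beta$. The $\bB$-orbit of $e=\sum_{\beta\in\cB}e_{-\beta}$ is dense in $\mathfrak g/\mathfrak b$.
\end{thm}

Let $\sC=\{i\mid\alpha_i\in\cB\}$ and $h'=h-\sum_{i\in\sC}\alpha_i^\vee$. Table~\ref{tab} follows directly from the recursive definition of $\cB$, as do the following facts.
\begin{enumerate}
\item[(C1)] We have $\sC=\{i\mid\epsilon_i=2\}$. Each node is of exactly one of four kinds: it lies in $\sC$, is square, is paired, or is an \emph{inner} tail node $j_1,\dots,j_{k-1}$.
\item[(C2)] We have $\langle\alpha_i,h'\rangle\leq1$ for all $i$. Equality holds exactly on the set $\sE$ in Table~\ref{tab}, which is empty in type $A_1$.
\item[(C3)] The tail has type $C_k$, with long root $\alpha_{j_k}\in\cB$, and its inner nodes have no neighbors outside it. There is a root $\beta\in\cB$ with $\beta^\vee=\alpha_{j_{k-1}}^\vee+\alpha_{j_k}^\vee$.
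\end{enumerate}

\subsection{The reduction method}\label{sec:reduction}

Put $\cN(x)=\{\nu_b\mid X_x(b)\neq\emptyset\}$. Part (1) below is Deligne--Lusztig reduction \cite[Cor.~2.5.3]{GH}. Part (2) is due to He and Nie \cite{HN} and to He; see \cite[Thms.~2.3 and 3.5]{He14}.

\begin{thm}\label{thm:reduction}
Let $x\in\eW$, and let $s$ be a simple affine reflection.
\begin{enumerate}
\item If $\ell(sxs)=\ell(x)$, then $\cN(x)=\cN(sxs)$. If $\ell(sxs)<\ell(x)$, then $\cN(x)=\cN(sx)\cup\cN(sxs)$.
\item Conjugations by simple reflections, none of which increases length, carry $x$ to an element $uy$ of the following form. The element $u$ lies in a finite standard parabolic subgroup $W'$ of the affine Weyl group. The element $y$ normalizes $W'$, is shortest in $W'y$, and satisfies $\ell(y^N)=N\ell(y)$ for all $N\geq1$. Moreover, $\cN(uy)=\{\nu_y\}$.
\end{enumerate}
\end{thm}

\section{Newton points and traces}\label{sec:traces}

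We move to a complex loop group in Section~\ref{sec:loop}. In Section~\ref{sec:expansion}, we express $\delta(b)$ through traces on the fundamental representations $V_i$ of $\bG$.

\subsection{Passing to the complex loop group}\label{sec:loop}

Let $\cO=\C[[t]]$, and let $L$ be the field of complex Puiseux series, with valuation $\val$. Let $\bI\subset\bG(\cO)$ be the preimage of $\bB$. We lift $x=t^\mu w$ to $\dot x=\mu(t^{-1})\dot w\in\bG(L)$, where $\dot w\in\bG(\C)$. The double cosets $\bI\dot x\bI$ then multiply by the usual rules for $\eW$.

For $\gamma\in\bG(L)$, let $\nu(\gamma)$ be the dominant rational coweight such that the eigenvalues of $\gamma$ on any representation have valuations $-\langle\chi,\nu(\gamma)\rangle$, where $\chi$ runs over the weights. Thus $\nu(\dot x)=\nu_x$. The next statement is a weak form of the main theorem of \cite{He25}. We include the argument because Section~\ref{sec:nonsplit} needs a twisted version.

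\begin{prop}\label{prop:transfer}
For all $x\in\eW$, we have $\cN(x)=\{\nu(\gamma)\mid\gamma\in\bI\dot x\bI\}$.
\end{prop}

\begin{proof}
If $sx<x$, then $\bI\dot x\bI=(\bI\dot s\bI)(\bI\dot s\dot x\bI)$. Reversing the two factors does not change the set of Newton points, and similarly if $xs<x$. If neither inequality holds and $\ell(sxs)\leq\ell(x)$, then $sxs=x$. Hence the right-hand side obeys the recursion in Theorem~\ref{thm:reduction}(1), and by induction on length we may take $x=uy$ as in part (2).

Let $\mathbf P=\bI W'\bI$. The conditions on $y$ say that the sets $\mathbf P$ and $\bI\dot y\bI$ commute and that $(\bI\dot y\bI)^N=\bI\dot y^N\bI$. So $\gamma^N\in\mathbf P\dot y^N\mathbf P$ for all $\gamma\in\bI\dot x\bI$ and all $N$. As $\mathbf P$ is bounded, $\gamma$ and $\dot y$ have the same spectral radius on every $V_i$. Therefore $\nu(\gamma)=\nu_y$.
\end{proof}

\subsection{Expanding the traces}\label{sec:expansion}

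From now on $x_0=t^\lambda w_0$ with all $\lambda_i\geq1$. For a $\C$-algebra $\cA$ and $\cR=\cA[[t]]$, put
\[
\bK(\cR)=\{g\in\bG(\cR)\mid g\equiv1\bmod t\}=\exp(t\,\mathfrak g\otimes\cR),\qquad \bK=\bK(\cO).
\]
The following normal form is an analog of a special case of Viehmann's truncations \cite{Vie}.

\begin{lemma}\label{lem:normal}
Every element of $\bI\dot x_0\bI$ is conjugate to $z\dot x_0g$ for some $z\in\bT(\C)$ and $g\in\bK$.
\end{lemma}

\begin{proof}
It is conjugate to some $\dot x_0uz'g'$ with $u\in\bU(\C)$, $z'\in\bT(\C)$, and $g'\in\bK$. Since $\lambda$ is regular dominant, $u'=\dot x_0u\dot x_0^{-1}$ lies in $\bK$. Now $u'\dot x_0z'g'$ is conjugate to $\dot x_0z'g'u'$, and $\dot x_0$ normalizes $\bT(\C)$.
\end{proof}

For a weight $\omega_i-\pi$ of $V_i$, where $\pi=\sum\pi_j\alpha_j$, let $D_{i,\pi}(g)$ be the trace of the corresponding diagonal block of $\dot w_0g$. For $\mathbf z\in\C^n$, write $\mathbf z^\pi=\prod z_j^{\pi_j}$ and define
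\begin{equation}\label{eq:tau}
\tau_i(\mathbf z,g)=\sum_\pi\mathbf z^\pi\,t^{\langle\pi,\lambda\rangle-h_i}D_{i,\pi}(g)\in\C((t)).
\end{equation}
If $\gamma=z\dot x_0g$ and $z_j=\alpha_j(z)^{-1}$, then
\begin{equation}\label{eq:trace}
\tr(\gamma\mid V_i)=\omega_i(z)\,t^{-\langle\omega_i,\lambda-h\rangle}\,\tau_i(\mathbf z,g).
\end{equation}
Every $\mathbf z\in(\C^\times)^n$ arises from some $z$ in this way.

\begin{prop}\label{prop:dictionary}
Suppose that $\kappa_G(b)=\kappa_G(x_0)$, and put $d_i=\langle\omega_i,\lambda-h-\nu_b\rangle$.
\begin{enumerate}
\item If $X_{x_0}(b)\neq\emptyset$, there are $\mathbf z\in(\C^\times)^n$ and $g\in\bK$ such that $\val\tau_i(\mathbf z,g)\geq\delta_i(b)\geq d_i$ for all $i$, with equality throughout at the breaks of $\nu_b$.
\item If there are $\mathbf z\in(\C^\times)^n$ and $g\in\bK$ such that $\val\tau_i(\mathbf z,g)=\delta_i(b)$ for all $i$, then $X_{x_0}(b)\neq\emptyset$.
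\end{enumerate}
\end{prop}

\begin{proof}
Every weight $\omega_i-\pi\neq\omega_i$ of $V_i$ has $\pi_i\geq1$. Hence $\val\tr(\gamma\mid V_i)\geq-\langle\omega_i,\nu(\gamma)\rangle$, with equality at the breaks of $\nu(\gamma)$. Part (1) now follows from Proposition~\ref{prop:transfer}, Lemma~\ref{lem:normal}, and \eqref{eq:trace}.

For (2), let $\gamma=z\dot x_0g$ and $d_i'=\langle\omega_i,\lambda-h-\nu(\gamma)\rangle$. At the breaks of $\nu(\gamma)$, we have $d_i'=\delta_i(b)\geq d_i$. At the breaks of $\nu_b$, Lemma~\ref{lem:breaks}(2) gives $d_i=\delta_i(b)\geq d_i'$. Applying Lemma~\ref{lem:breaks}(1) twice gives $\nu(\gamma)=\nu_b$, and we conclude by Proposition~\ref{prop:transfer}.
\end{proof}

\section{Generalized minors near the identity}\label{sec:minors}

This section studies the term $\pi=0$ of \eqref{eq:tau}. We introduce the minors in Section~\ref{sec:identities} and bound orders of vanishing in Section~\ref{sec:orders}. We then show that their valuations are admissible in Section~\ref{sec:patterns}, and compare them with the traces in Section~\ref{sec:compare}.

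\subsection{Minors and their identities}\label{sec:identities}

Let $\varphi_i\colon SL_2\to\bG$ be the homomorphisms attached to the simple roots by a pinning. The Chevalley involution differs from the diagram automorphism $i\mapsto i^*$ by an inner automorphism. We may therefore choose $\dot w_0$ such that $\dot w_0\varphi_{i^*}(p)^{-1}\dot w_0^{-1}=\varphi_i(p^T)$ for all $i$ and $p$.

The weight spaces of $V_i$ for $\omega_i$ and $\omega_i-\alpha_i$ span a copy of the standard representation of $\varphi_i(SL_2)$. Let $M_i(g)$ be the corresponding $2\times2$ diagonal block of $\dot w_0g$ in a standard basis, and let $\Delta_i(g)=M_i(g)_{11}=D_{i,0}(g)$. For $g'=\varphi_{i^*}(p)^{-1}g\,\varphi_i(q)$, we have
\begin{equation}\label{eq:transform}
M_i(g')=p^TM_i(g)\,q,\qquad \Delta_j(g')=\Delta_j(g)\quad\text{for } j\neq i.
\end{equation}
We also have the identity $\det M_i=\prod_{j\neq i}\Delta_j^{a_{ij}}$ of Fomin and Zelevinsky \cite[Thm.~1.17]{FZ}. Indeed, as functions of $\dot w_0g$, both sides are left $\bU^-$-invariant and right $\bU$-invariant, and they agree on $\bT$. In terms of $\hD_i=t^{-h_i}\Delta_i$ and $\hM_i=t^{-h_i}M_i$, this identity reads
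\begin{equation}\label{eq:det}
\det\hM_i=t^{-\epsilon_i}\prod_{j\neq i}\hD_j^{\,a_{ij}}.
\end{equation}
For an inner tail node, the right-hand side is the product of the $\hD_j$ over its one or two neighbors.

\begin{lemma}\label{lem:start}
Let $g=\prod_{\beta\in\cB}\exp(tu_\beta e_{-\beta})$ with $u_\beta\in\cR$. Then $\hD_i(g)$ is a fixed nonzero constant times $\prod_\beta u_\beta^{\langle\omega_i,\beta^\vee\rangle}$.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:kostant}, the rank one subgroups for the roots $\beta\in\cB$ commute. After scaling the root vectors, $\dot w_0g$ is a fixed element of $\bT(\C)$ times the product of the elements $\sm{tu_\beta&1\\-1&0}$ of these subgroups. When the $tu_\beta$ are invertible, this product lies in $\bU^-\prod_\beta\beta^\vee(tu_\beta)\,\bU$. The resulting polynomial identity then holds in general.
\end{proof}

\subsection{Orders of vanishing}\label{sec:orders}

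For a regular function $\phi$ on $\bG$, let $\ord\phi$ be its order of vanishing at the identity. If $\ord\phi\geq N$, then $\phi$ maps $\bK(\cR)$ into $t^N\cR$. We write $[i\in\sC]$ for $1$ if $i\in\sC$, and for $0$ otherwise.

\begin{prop}\label{prop:order}
Let $\phi(g)$ be a matrix coefficient of $\dot w_0g$ on $V_i$, from the weight $\omega_i-\pi$ to the weight $\omega_i-\pi'$. Then:
\begin{enumerate}
\item $\ord\phi\geq h_i-\frac12\sum_j\max(\epsilon_j,0)(\pi_j+\pi_j')$; and
\item $\ord\phi\geq h_i-[i\in\sC]-\frac12\sum_{j\in\sE}(\pi_j+\pi_j')$.
\end{enumerate}
Moreover, $\ord\Delta_i=h_i$, and the lowest term $\ell_i(X)$ of $\Delta_i(\exp X)$ is a polynomial on $\mathfrak g/\mathfrak b$.
\end{prop}

\begin{proof}
Let $\mathcal M$ be the span of the coefficients from weights $\geq\omega_i-\pi$ to weights $\geq\omega_i-\pi'$. This space is stable under left and right translation of $g$ by $\bB$. Let $N$ be the least order of an element of $\mathcal M$, and let $\mathcal M_N$ be the space of degree $N$ terms of the functions $\psi(\exp X)$ for $\psi\in\mathcal M$.

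Differentiation along $\mathfrak b$ preserves $\mathcal M$. By the minimality of $N$, the elements of $\mathcal M_N$ are therefore polynomials on $\mathfrak g/\mathfrak b$. Since $\mathcal M_N$ is nonzero and $\bB$-stable, Theorem~\ref{thm:kostant} shows that one of its elements does not vanish at $e$. Expanding $\exp(e)$ and comparing weights, we find integers $k_\beta\geq0$ with sum $N$ such that
\[
\eta=\omega_i+\omega_{i^*}-\sum_{\beta\in\cB}k_\beta\beta\quad\text{satisfies}\quad 0\leq\eta\leq\pi-w_0\pi'.
\]
We have $\langle\beta,h\rangle=2$ for all $\beta\in\cB$, and $w_0h=-h$. Hence $N=h_i-\frac12\langle\eta,h\rangle$, which gives (1).

For $j\in\sC$, we have $\langle\eta,\alpha_j^\vee\rangle=2\langle\omega_i,\alpha_j^\vee\rangle-2k_{\alpha_j}$. Thus $\langle\eta,h\rangle\leq2[i\in\sC]+\langle\eta,h'\rangle$, and (C2) gives (2). The last assertion follows from the case $\pi=\pi'=0$ and Lemma~\ref{lem:start}.
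\end{proof}

\subsection{The excluded patterns}\label{sec:patterns}

We first extract the consequences of the symmetry $g\mapsto g^{-1}$.

\begin{lemma}\label{lem:symmetry}
Let $g\in\bK(\cR)$.
\begin{enumerate}
\item We have $\hD_i(g)\in\cR$, and $\hD_{i^*}(g)\equiv c\,\hD_i(g)\bmod t$ for a constant $c\in\C^\times$.
\item If $i$ is square or an inner tail node, then $\hM_i(g)$ has entries in $\cR$ and is symmetric modulo $t$.
\item If $i$ is square, then $\hD_i(g)$ is a square modulo $t^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $g=\exp(tX)$. Up to a scalar, $\Delta_i(g)$ is the pairing of $gv_i$ with $v_{i^*}$, for highest weight vectors $v_i\in V_i$ and $v_{i^*}\in V_{i^*}=V_i^*$. Hence $\Delta_{i^*}(g)=c_0\Delta_i(g^{-1})$ with $c_0\in\C^\times$. Since $\hD_i(g)\equiv\ell_i(X)\bmod t$, part (1) follows.

In (2), we have $i=i^*$ and $\epsilon_i\leq0$. By Proposition~\ref{prop:order}(1), $\hM_i(g)=\sum_{l\geq0}t^lM^{(l)}(X)$, where $M^{(l)}$ is homogeneous of degree $h_i+l$. Applying the identity above to all $g'$ in \eqref{eq:transform} gives $M_i(g)=c_0M_i(g^{-1})^T$. Thus $M^{(l)}=c_0(-1)^{h_i+l}(M^{(l)})^T$. Since $M^{(0)}_{11}=\ell_i\neq0$, the matrix $M^{(0)}$ is symmetric and $M^{(1)}$ is antisymmetric. This proves (2), and shows that $\hD_i(g)\equiv\ell_i(X)\bmod t^2$.

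If $i$ is square, then $\det M^{(0)}=0$ by \eqref{eq:det}. Unique factorization gives $\ell_i=Qf^2$, where $Q$ is the greatest common divisor of the entries of $M^{(0)}$. For $j\neq i$, the adjoint action of $\varphi_j(SL_2)$ fixes $\ell_i$, and hence each of its factors. The action of $\varphi_i(SL_2)$ preserves the span of the entries of $M^{(0)}$, and hence fixes $Q$. So $Q$ is $\bG$-invariant. As a factor of $\ell_i$, it is constant on $\mathfrak b$. Therefore $Q$ is constant, which proves (3).
\end{proof}

The subwords of length four in (A4) occur only in type $C_n$, and require a second order symmetry.

\begin{lemma}\label{lem:typeC}
In type $C_n$, let $2\leq i\leq n-1$, and let $g\in\bK(\cA[[t]])$ with $\cA$ an integral domain. Suppose that $\hM_i(g)\equiv0\bmod t$, and that one of $\hD_{i\pm1}(g)$ has valuation $1$. Then $t^{-1}\hM_i(g)$ is symmetric modulo $t$.
\end{lemma}

\begin{proof}
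We may assume that $\cA$ is a field. Realize $Sp_{2n}$ in $n\times n$ blocks, with $\dot w_0=\sm{0&1\\-1&0}$. The upper left block of $\dot w_0g$ is $tA$, where the reduction $\bar A$ is symmetric. Then $\hD_j$ is the leading $j\times j$ minor of $A$. The entries of $\hM_i$ are the minors with rows $1,\dots,i-1,r$ and columns $1,\dots,i-1,s$, for $r,s\in\{i,i+1\}$.

We claim that there is a vector $u\neq0$, supported on the first $i-1$ coordinates, such that the first $i+1$ coordinates of $\bar Au$ vanish. By hypothesis, the leading block of $\bar A$ of size $i-1$ or $i+1$ has corank one. Its adjugate is $c\,uu^T$, where $c\neq0$ and $u$ spans its kernel. Modulo $t$, the diagonal entries of $\hM_i$ are $-c(\bar Au)_i^2$ and $-c(\bar Au)_{i+1}^2$ in the first case, and $cu_{i+1}^2$ and $cu_i^2$ in the second. They vanish, and the claim follows.

Let $A'$ be the submatrix with determinant $(\hM_i)_{12}$. The vector $(u_1,\dots,u_{i-1},0)$ lies in both the left and the right kernel of $\bar A'$. So the adjugate of $\bar A'$ is $c'uu^T$ for some $c'$, possibly zero. Now $(\hM_i)_{21}$ is the same minor of $A^T=A+tU$, and $U$ is antisymmetric. Hence $(\hM_i)_{21}-(\hM_i)_{12}\equiv tc'u^TUu=0\bmod t^2$.
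\end{proof}

Given a vector $\delta$, call a tail node \emph{enclosed} if it occupies one of the two middle positions of a consecutive subword $(1,a,a',1)$ with $a,a'\geq2$. Put $r_i(\delta)=3$ for enclosed nodes, and $r_i(\delta)=r_i$ for all others.

\begin{prop}\label{prop:admissible}
Let $g\in\bK$ and $\delta_i=\val\hD_i(g)$. Then $\delta$ is admissible, and $\hM_i(g)\equiv0\bmod t$ at every enclosed node $i$.
\end{prop}

\begin{proof}
Conditions (A1)--(A3) follow from Lemma~\ref{lem:symmetry}. For (A4), we use the following observation about a $2\times2$ matrix $M$ over $\cO$ which is symmetric modulo $t$:
\begin{equation}\label{eq:obs}
\val\det M=1\quad\Longrightarrow\quad\val M_{11}\leq1.
\end{equation}
This holds because $M_{12}M_{21}$ is either a unit or divisible by $t^2$. Applying it to $\hM_i$ and using \eqref{eq:det} excludes the subwords of length three.

Now let $i$ be enclosed. If $\hM_i(g)\not\equiv0\bmod t$, then conjugating $g$ by a suitable element of $\varphi_i(SL_2(\C))$ makes $\hD_i$ a unit and fixes the other minors. This creates a subword $(1,0,a',1)$ or $(1,a,0,1)$, which we have just excluded. So $\hM_i(g)\equiv0\bmod t$, and by Lemma~\ref{lem:typeC} we may apply \eqref{eq:obs} to $t^{-1}\hM_i(g)$. If the other middle entry is $2$, then this matrix has determinant of valuation $1$, and so $\delta_i\leq2$.
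\end{proof}

\subsection{Comparing traces with minors}\label{sec:compare}

We now show that the remaining terms of \eqref{eq:tau} are too small to affect admissibility.

\begin{prop}\label{prop:compare}
Assume \eqref{eq:H}. Let $g\in\bK$ and $\delta_i=\val\hD_i(g)$. Then for all $\mathbf z\in\C^n$,
\[
\tau_i(\mathbf z,g)\equiv\hD_i(g)\bmod t^{r_i(\delta)}\cO.
\]
In particular, the vector $(\val\tau_i(\mathbf z,g))_i$ is admissible.
\end{prop}

\begin{proof}
First take $\pi=\alpha_i$, so that $D_{i,\pi}=(M_i)_{22}$. If $\epsilon_i\leq0$, this function has order at least $h_i$, by Proposition~\ref{prop:order}(1). The same holds if $\epsilon_i=2$, since it is then conjugate to $\Delta_i$ by \eqref{eq:transform}. In these cases the term has valuation at least $\lambda_i\geq r_i$. If $\epsilon_i=1$, its valuation is at least $\lambda_i-1\geq r_i$. If $i$ is enclosed, its valuation is at least $\lambda_i+1\geq3$, by Proposition~\ref{prop:admissible}.

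Every other $\pi\neq0$ satisfies $\pi\geq\alpha_i+\alpha_j$ for some neighbor $j$ of $i$. Put $\lambda_l'=\lambda_l-1$ for $l\in\sE$, and $\lambda_l'=\lambda_l$ otherwise. All $\lambda_l'$ are non-negative, so by Proposition~\ref{prop:order}(2) the term has valuation at least
\begin{equation}\label{eq:excess}
\lambda_i'+\lambda_j'-[i\in\sC].
\end{equation}
Under \eqref{eq:H}, we have $\lambda_l'\geq1$, except possibly at the two nodes of $\sE$ in types $A_{2m-1}$, $D_{2m+1}$, and $E_6$. These two nodes are paired, are not adjacent, and have no neighbor of level $2$. We also have $\lambda'_{j_k}\geq2$. Hence \eqref{eq:excess} is at least $r_i$ in every case. In type $C_n$, we have $\lambda_l'\geq2$ for $l\neq n-1$, and so \eqref{eq:excess} is at least $3$ for enclosed $i$.

Finally, the numbers $\min(\delta_i,r_i(\delta))$ determine both the enclosed nodes and the validity of (A1)--(A4). The last assertion thus follows from Proposition~\ref{prop:admissible}.
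\end{proof}

\section{Elements with prescribed minors}\label{sec:construct}

We now prove a converse to Proposition~\ref{prop:admissible}, with parameters. Section~\ref{sec:moves} describes the elementary moves, and Section~\ref{sec:assemble} combines them. Throughout, $\cA$ is a local $\C$-algebra which is an integral domain and in which every unit is a square. Then every unit of $\cR=\cA[[t]]$ is also a square.

\subsection{Rank one moves}\label{sec:moves}

A \emph{move at $i$} replaces $g\in\bK(\cR)$ by $\varphi_i(p)^{-1}g\,\varphi_i(q)$, where
\[
p=\begin{pmatrix}u'&-1\\1&0\end{pmatrix},\qquad q=\begin{pmatrix}u&-1\\1&0\end{pmatrix},\qquad u,u'\in\cR,\quad u\equiv u'\bmod t.
\]
The result again lies in $\bK(\cR)$. By \eqref{eq:transform}, a move at $i$ changes no minor other than $\hD_i$ and $\hD_{i^*}$.

\begin{lemma}\label{lem:pairmove}
Let $i$ be paired, and suppose that $\hD_i(g)$ and $\hD_{i^*}(g)$ are units. Then a move at $i$ can give these two minors any two prescribed values in $t\cR$.
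\end{lemma}

\begin{proof}
The new values are $u\hD_i+(\hM_i)_{12}$ and $u'\hD_{i^*}+(\hM_{i^*})_{21}$. The off-diagonal entries lie in $\cR$ by Proposition~\ref{prop:order}(1), since $\epsilon_i\leq1$ and orders are integers. Choose $u$ to obtain the first prescribed value. For $u'=u$, the second expression lies in $t\cR$, by Lemma~\ref{lem:symmetry}(1). Changing $u'$ by a multiple of $t$ then gives any value in $t\cR$.
\end{proof}

\begin{lemma}\label{lem:move}
Let $i=i^*$, and let $M$ be $\hM_i(g)$ or $t^{-1}\hM_i(g)$. Suppose that $M$ has entries in $\cR$, is symmetric modulo $t$, and has $M_{11}\in\cR^\times$. Then a move at $i$ can change $M_{11}$ to:
\begin{enumerate}
\item any prescribed $c\in t\cR$, if $\det M\in\cR^\times$;
\item some element of $t\cR^\times$, if $\det M\in t\cR^\times$;
\item any prescribed $c\in t^2\cR$, if $\det M\in t^2\cR$.
\end{enumerate}
\end{lemma}

\begin{proof}
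Given $\xi\equiv\xi'\bmod t$ in $\cR$, put $u=(\xi-M_{12})/M_{11}$ and $u'=(\xi'-M_{21})/M_{11}$. Then $u\equiv u'\bmod t$, and
\[
(p^TMq)_{11}=(\xi\xi'+\det M)/M_{11}.
\]
For (1), let $\xi=\xi'$ be a square root of the unit $cM_{11}-\det M$. For (2), let $\xi=\xi'=0$. For (3), let $\xi=t$ and $\xi'=(cM_{11}-\det M)/t$.
\end{proof}

\subsection{Reaching every admissible vector}\label{sec:assemble}

Given an admissible $\delta\in\Z^n$, call a node $i$ \emph{free} if $\delta_i\geq r_i(\delta)$.

\begin{prop}\label{prop:construct}
Let $\delta\in\Z^n$ be admissible, and choose any $c_i\in t^{r_i(\delta)}\cR$ for each free node $i$. Then there is $g\in\bK(\cR)$ such that $\hD_i(g)=c_i$ for all free $i$, and $\hD_i(g)\in t^{\delta_i}\cR^\times$ for all other $i$.
\end{prop}

\begin{proof}
First suppose that $\delta$ has no enclosed nodes. At each stage below, the minors not yet treated are units.

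\emph{Step 1: the nodes in $\sC$.} Take $g$ as in Lemma~\ref{lem:start}, with $u_\beta=1$ for all non-simple $\beta$. For $i\in\sC$, the parameter $u_{\alpha_i}$ affects only $\hD_i$, and we choose it to give the required value. If there is a tail with $\delta_{j_{k-1}}=1$ and $\delta_{j_k}\geq1$, we make one modification. We put $u_\beta=t$ for the root $\beta$ in (C3), and divide $u_{\alpha_{j_k}}$ by $t$. This leaves $\hD_{j_k}$ unchanged and gives $\hD_{j_{k-1}}\in t\cR^\times$.

\emph{Step 2: paired and square nodes.} By (A2) and (A3), each such node either has $\delta_i=0$ or is free, and free paired nodes come in pairs $\{i,i^*\}$. Treat these pairs by Lemma~\ref{lem:pairmove}. Treat the free square nodes by Lemma~\ref{lem:move}(3), which applies by \eqref{eq:det} and Lemma~\ref{lem:symmetry}(2).

\emph{Step 3: inner tail nodes with $\delta_i=1$.} Treat the remaining such nodes $j_l$ in order of decreasing $l$. When $j_l$ is reached, $\hD_{j_{l-1}}$ is a unit if $l>1$, and $\hD_{j_{l+1}}$ lies in $\cR^\times$ or $t\cR^\times$. By \eqref{eq:det}, part (1) or (2) of Lemma~\ref{lem:move} gives $\hD_{j_l}\in t\cR^\times$.

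\emph{Step 4: inner tail nodes with $\delta_i\geq2$.} Consider a maximal run of entries $\geq2$ in the word $(0,\delta_{j_1},\dots,\delta_{j_k})$. Once one node of the run has been treated, its minor lies in $t^2\cR$, and Lemma~\ref{lem:move}(3) treats the others in succession. If the run contains $j_k$, then Step 1 has supplied this first node.

Otherwise, the run is bounded on each side by an entry $0$ or $1$. It suffices to find a node in the run with $\det\hM_i\in\cR^\times\cup t^2\cR$, since part (1) or (3) of Lemma~\ref{lem:move} then applies. If the run has length one, its bounding entries are equal by (A4), and so its only node qualifies. If it has length two, then one bounding entry is $0$ because there are no enclosed nodes, and the adjacent node qualifies. If it is longer, then any node other than its two ends qualifies.

\emph{Step 5: enclosed nodes.} For general $\delta$, change each enclosed entry to $1$. The other runs and their bounding entries are unaffected, so the new vector is admissible and has no enclosed nodes. Apply Steps 1--4 to it. It remains to treat each enclosed pair $i,i+1$, starting from $\hD_{i-1},\dots,\hD_{i+2}\in t\cR^\times$.

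A matrix over $\cR$ which is symmetric modulo $t$, has first entry in $t\cR^\times$, and has determinant in $t^2\cR$ must vanish modulo $t$, because $\cA$ is a domain. Together with Lemma~\ref{lem:typeC}, this shows that Lemma~\ref{lem:move} applies to $t^{-1}\hM_i$, and afterwards to $t^{-1}\hM_{i+1}$. The first of these matrices has unit determinant. By (A4), there are two cases. If $\delta_i=\delta_{i+1}=2$, use part (1) to obtain $\hD_i=t^2$, and then part (2) to obtain $\hD_{i+1}\in t^2\cR^\times$. If $\delta_i,\delta_{i+1}\geq3$, use part (1) to obtain $\hD_i=c_i$, and then part (3) to obtain $\hD_{i+1}=c_{i+1}$.
\end{proof}

\section{The nonemptiness criterion for split groups}\label{sec:proofs}

We prove the two directions of Theorem~\ref{thm:strips}(1) in Sections~\ref{sec:necessary} and \ref{sec:sufficient}. Section~\ref{sec:remaining} treats the remaining alcoves in type $A$. Throughout, $\kappa_G(b)=\kappa_G(x_0)$ and $d_i=\langle\omega_i,\lambda-h-\nu_b\rangle$, so that $\delta_i(b)=\lceil d_i\rceil$.

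\subsection{Admissibility is necessary}\label{sec:necessary}

The traces determine $\delta_i(b)$ only at the breaks of $\nu_b$. We thus need to see that the small entries of an excluded pattern occur at breaks. The dominance of $\nu_b$ says that
\begin{equation}\label{eq:dominance}
2d_i\leq\lambda_i-\epsilon_i+\sum_{j\neq i}a_{ij}d_j,\qquad\text{with equality unless $i$ is a break.}
\end{equation}

\begin{prop}\label{prop:necessary}
Assume \eqref{eq:H}. If $X_{x_0}(b)\neq\emptyset$, then $\delta(b)$ is admissible.
\end{prop}

\begin{proof}
By Propositions~\ref{prop:dictionary}(1) and \ref{prop:compare}, there is an admissible vector $\delta'\geq\delta(b)$ with $\delta_i'=\delta_i(b)=d_i$ at all breaks.

Let $\sC_1=\{j\in\sC\mid\lambda_j=1\}$ and $\mu=\lambda-h+\frac12\sum_{j\in\sC_1}\alpha_j^\vee$. For $i\in\sC$, we have $\langle\alpha_i,\mu\rangle\geq0$. For $i\notin\sC$, fact (C2) says that $\sum_{j\in\sC}a_{ij}\leq1-\epsilon_i$, and hence
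\[
\langle\alpha_i,\mu\rangle\geq\lambda_i-\tfrac12(1+\epsilon_i)>0.
\]
So $\mu$ is dominant, and Lemma~\ref{lem:breaks}(1) gives $\nu_b\leq\mu$. That is, $d_j\geq-\frac12$ for $j\in\sC_1$, and $d_j\geq0$ otherwise. This proves (A1).

If $i\notin\sC$ is not a break, then \eqref{eq:dominance} now gives $2d_i\geq\langle\alpha_i,\mu\rangle$. Thus $d_i>0$, and $d_i>1$ if $i$ is square. A paired node with $\delta_i(b)=0$ is therefore a break, whence $\delta_{i^*}(b)\leq\delta'_{i^*}=0$. A square node with $\delta_i(b)=1$ would also be a break, contradicting $\delta_i'\neq1$. This proves (A2) and (A3).

No tail node lies in $\sC_1$ or is adjacent to it. If a tail node $i$ is not a break and $j$ is a neighbor in the tail, then \eqref{eq:dominance} gives $d_i\geq1+\frac12d_j$ for inner $i$, and $d_i\geq d_j$ for $i=j_k$. Now suppose that $\delta(b)$ contains an excluded subword. Each node in it with entry $0$ or $1$ has a neighbor with $d_j>1$. In the subwords of length four, the node with entry $2$ has a neighbor with $d_j>2$. All of these nodes must therefore be breaks. Then $\delta'$ also contains an excluded subword, which is a contradiction.
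\end{proof}

\subsection{Admissibility is sufficient}\label{sec:sufficient}

We now use the parameters in Proposition~\ref{prop:construct} to pass from minors to traces.

\begin{prop}\label{prop:sufficient}
Assume \eqref{eq:H}, and let $\delta\in\Z^n$ be admissible. Then there are $\mathbf z\in(\C^\times)^n$ and $g\in\bK$ such that $\val\tau_i(\mathbf z,g)=\delta_i$ for all $i$.
\end{prop}

\begin{proof}
Fix $N>\max(3,\delta_1,\dots,\delta_n)$, and consider the finite-dimensional vector space
\[
Y=\prod_{i\text{ free}}t^{r_i(\delta)}\cO/t^N\cO,\qquad\text{with base point } y^0=(t^{\delta_i}).
\]
Let $\cA$ be the ring of germs of holomorphic functions at $y^0$. Let $c_i\in t^{r_i(\delta)}\cA[t]$ be the polynomial whose coefficients are the coordinates of the $i$th factor. Proposition~\ref{prop:construct} gives an element $\exp(tX)\in\bK(\cA[[t]])$. Truncating $X$ modulo $t^N$ does not change the $\hD_i$ modulo $t^N$, and leaves only finitely many germs. We thus obtain a holomorphic family $g(y)\in\bK$, for $y$ near $y^0$, with $\hD_i(g(y))\equiv y_i\bmod t^N$ for free $i$, and $\val\hD_i(g(y))=\delta_i$ for all other $i$.

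The valuations of the minors of $g(y)$ have the same enclosed nodes as $\delta$. By Proposition~\ref{prop:compare}, we have $\val\tau_i(\mathbf z,g(y))=\delta_i$ whenever $i$ is not free. By the same proposition, the holomorphic map
\[
\Psi(\mathbf z,y)=\big(\tau_i(\mathbf z,g(y))\bmod t^N\big)_{i\text{ free}}
\]
takes values in $Y$. Equation \eqref{eq:tau} gives $\Psi(0,y)=y$. By the implicit function theorem, the equation $\Psi(\mathbf z,y)=y^0$ has a solution $y$ for every sufficiently small $\mathbf z$, and in particular for some $\mathbf z\in(\C^\times)^n$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and \ref{thm:strips}(1)]
Combine Propositions~\ref{prop:necessary}, \ref{prop:sufficient}, and \ref{prop:dictionary}(2). Hypothesis \eqref{eq:H} holds throughout the shrunken chamber.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:shift}]
Any vector with all $\delta_i\geq r_i$ is admissible, which gives the first assertion. Next, the coefficients $d_i$ of $2\check\rho-h$ are non-negative integers, and satisfy \eqref{eq:dominance} with equality for $\lambda=2\check\rho$. This gives $d_i\geq1$ for $i\notin\sC$, as well as $d_i\geq2$ for square $i$, and $d_{j_k}\geq d_{j_{k-1}}$. A second application gives $d_i\geq2$ along the tail. Thus $h+\zeta\leq2\check\rho$.

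Finally, suppose that $h+\sum\delta_i\alpha_i^\vee$ can replace $h+\zeta$, where $\delta\in\Z^n$. Take $\lambda$ sufficiently regular and $b$ a translation. Theorem~\ref{thm:main} shows that $\delta$ is admissible, and remains so after adding $1$ to any entry. Then (A2) forces $\delta_i\geq1$ at paired nodes, and (A3) forces $\delta_i\geq2$ at square nodes. Simply-laced types have no tail, so $\delta_i\geq r_i$ for all $i$.
\end{proof}

\subsection{The remaining alcoves}\label{sec:remaining}

Hypothesis \eqref{eq:H} is vacuous in type $A_{2m-1}$. In type $A_{2m}$, dropping it lets one more term survive in each of the two middle traces.

\begin{proof}[Proof of Theorem~\ref{thm:strips}(2)]
By part (1) and symmetry, we may assume that $m\in J$. The estimates in the proof of Proposition~\ref{prop:compare} still give $\tau_i\equiv\hD_i\bmod t$ for $i\neq m,m+1$. In $\tau_m$, Proposition~\ref{prop:order}(2) disposes of every $\pi\neq0$ except $\alpha_m$ and $\alpha_m+\alpha_{m+1}$. These two terms are given by the minors of $g$ with columns $S$ and rows $w_0S$, for $S=\{1,\dots,m-1,m+1\}$ and $S=\{1,\dots,m-1,m+2\}$. The second minor involves no diagonal entry of $g$, and so is divisible by $t^m$. The first involves only the diagonal entry in position $m+1$. The same reasoning applies to $\tau_{m+1}$ by duality. Putting $\hD_0=\hD_{2m+1}=1$, we obtain nonzero constants $c,c'$ such that, modulo $t$,
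\begin{equation}\label{eq:middle}
\tau_m\equiv\hD_m+cz_mt^{\lambda_m-1}\hD_{m-1},\qquad
\tau_{m+1}\equiv\hD_{m+1}+c'z_{m+1}t^{\lambda_{m+1}-1}\hD_{m+2}.
\end{equation}

Suppose that $X_{x_0}(b)\neq\emptyset$, and take $\mathbf z$ and $g$ from Proposition~\ref{prop:dictionary}(1). Since $\lambda-h$ is dominant, all $d_i\geq0$ by Lemma~\ref{lem:breaks}(1). By \eqref{eq:dominance}, a node with $d_i=0$ is a break unless $i\in J$ and its neighbors have $d_j=0$. Hence (A2) holds for the outer pairs, as before. If $\delta_{m-1}(b)>0$, then the extra terms in \eqref{eq:middle} vanish modulo $t$, and (A2) holds for the middle pair too.

If $\delta_{m-1}(b)=0$, then $\hD_{m-1}$ is a unit, and \eqref{eq:dominance} gives $2d_m\leq d_{m+1}$. When $m+1\in J$, we also have $2d_{m+1}\leq d_m$, so both vanish. When $m+1\notin J$, the inequality $d_m>0$ would force $\tau_m\equiv\tau_{m+1}\equiv0\bmod t$. Then $\hD_{m+1}\equiv\hD_m\equiv0$, which contradicts \eqref{eq:middle}. So the stated conditions are necessary.

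Conversely, suppose that $\delta=\delta(b)$ satisfies them. If $\delta_{m-1}>0$, then the extra terms vanish modulo $t$ on the family $g(y)$, and the proof of Proposition~\ref{prop:sufficient} is unchanged. If $\delta_{m-1}=\delta_m=\delta_{m+1}=0$, then $\tau_m$ and $\tau_{m+1}$ remain units for small $\mathbf z$, and that proof again applies. In the remaining case, $J=\{m\}$ and $\delta_{m-1}=\delta_m=0<\delta_{m+1}$. Run the proof with $\delta_m$ changed to $1$, but fix $c_m=t$ and omit the $m$th factor of $Y$. By \eqref{eq:middle}, the resulting $\tau_m$ is a unit, since $z_m\neq0$. In each case Proposition~\ref{prop:dictionary}(2) applies.
\end{proof}

The criterion also changes when \eqref{eq:H} fails at a square node.

\begin{example}\label{ex:fail}
Let $i$ be square, with $\lambda_i=1$ and $\lambda_j\geq3$ for $j\neq i$. Take all $u_\beta=1$ in Lemma~\ref{lem:start}, and apply Lemma~\ref{lem:move}(3) to obtain $\hD_i(g)=0$. Modulo $t$, the matrix $\hM_i(g)$ is nonzero, symmetric, and singular, so $(\hM_i)_{22}$ is a unit. The estimates in the proof of Proposition~\ref{prop:compare} show that $\tau_i\equiv z_it(\hM_i)_{22}\bmod t^2$, and that all other $\tau_j$ are units. Hence $X_{x_0}(b)\neq\emptyset$ for $b=t^{\lambda-h-\alpha_i^\vee}$, although $\delta_i(b)=1$.
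\end{example}

\section{Non-split groups}\label{sec:nonsplit}

Let $G$ and $x_0$ be as in Theorem~\ref{thm:nonsplit}. Then $\sigma$ acts nontrivially on the Dynkin diagram, and transitively on its components. Our results on minors apply to each component. We adapt the trace computations in Section~\ref{sec:twisted} and finish the proof in Section~\ref{sec:twistedproof}.

\subsection{Twisted traces}\label{sec:twisted}

Let $\sigma$ act $L$-linearly on $\bG(L)$ by the corresponding pinned automorphism, of order $f$, and put $\nu(\gamma\sigma)=\frac1f\nu((\gamma\sigma)^f)$. The sources cited for Theorem~\ref{thm:reduction} prove it for $\sigma$-conjugation, with $sx\sigma(s)$ in place of $sxs$ and with the conditions on $y$ imposed on $y\sigma$. The proofs of Proposition~\ref{prop:transfer} and Lemma~\ref{lem:normal} thus apply to the sets $\bI\dot x\bI\sigma$. They show that $\cN(x_0)$ consists of the points $\nu(z\dot x_0g\sigma)$ with $z\in\bT(\C)$ and $g\in\bK$.

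For an orbit $o$, let $\sigma$ act on $V_o=\bigotimes_{i\in o}V_i$ by permuting the factors and their highest weight vectors. Define $\tau_o$ by
\[
\tr(z\dot x_0g\sigma\mid V_o)=\omega_o(z)\,t^{-\langle\omega_o,\lambda-h\rangle}\,\tau_o(\mathbf z,g).
\]
Newton points are $\sigma$-invariant, and so their breaks form whole orbits. Lemma~\ref{lem:breaks}(2) holds for $\omega_o$, since $\omega_o$ vanishes on $(1-\sigma)X_*(T)$. Therefore Proposition~\ref{prop:dictionary} holds, with the same proof, for orbits in place of nodes.

\begin{lemma}\label{lem:twisted}
Let $\hD_o=\prod_{i\in o}\hD_i$. Then $\tau_o$ is a polynomial in $\mathbf z$ with coefficients in $\cO$ and constant term $\hD_o$. If $o\not\subset\sC$, then $\tau_o\equiv\hD_o\bmod t^2$.
\end{lemma}

\begin{proof}
In a basis of weight vectors, $\tau_o$ is a sum of terms
\[
\prod_{i\in o}\mathbf z^{\pi(i)}\,t^{\langle\pi(i),\lambda\rangle-h_i}\phi_i(g),
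\]
where $\phi_i$ is a coefficient of $\dot w_0g$ on $V_i$ from the weight $\omega_i-\sigma\pi(\sigma^{-1}i)$ to the weight $\omega_i-\pi(i)$. Let $N$ be the sum of the heights of the $\pi(i)$, so that $\sum\langle\pi(i),\lambda\rangle\geq2N$. The term with $N=0$ is $\hD_o$. By Proposition~\ref{prop:order}(1), every term lies in $\cO$. If $o\not\subset\sC$, then part (2) of that proposition gives valuation at least $N$.

It remains to consider $N=1$, where it suffices to show that each $\ord\phi_i\geq h_i$. If $|o|\geq2$, then part (2) gives $\ord\phi_i\geq h_i-\frac12$, as required. If $|o|=1$, then Table~\ref{tab} shows that the node is square, and part (1) applies.
\end{proof}

\subsection{The criterion for orbits}\label{sec:twistedproof}

We can now repeat the arguments of Section~\ref{sec:proofs}.

\begin{proof}[Proof of Theorem~\ref{thm:nonsplit}]
By Proposition~\ref{prop:admissible} and Lemma~\ref{lem:twisted}, the valuations of the $\tau_o$ satisfy (1)--(3). Suppose that $X_{x_0}(b)\neq\emptyset$. Let $\bar\lambda$ be the $\sigma$-average of $\lambda$, and put $d_i=\langle\omega_i,\bar\lambda-h-\nu_b\rangle$, so that $\delta_o(b)=\lceil|o|d_i\rceil$ for $i\in o$. Since $\bar\lambda-h$ is dominant, Lemma~\ref{lem:breaks}(1) gives $d_i\geq0$, which is (1).

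Suppose that $i\in o$ is not a break, and apply \eqref{eq:dominance} to $\bar\lambda$. It gives $d_i\geq2$ if $i$ is square, and $d_i>0$ if $i$ is paired. If $i$ is paired and $i^*\in o$, it gives $d_i\geq1$; when $\epsilon_i=1$, we use here that $i^*$ is a neighbor with $d_{i^*}=d_i$. So an entry $0$ violating (2), or an entry $1$ violating (3), would occur at a break. As in Proposition~\ref{prop:necessary}, this is impossible.

Conversely, suppose that (1)--(3) hold. Put $r_o=0$ if $o\subset\sC$, put $r_o=2$ for the orbits in (3), and put $r_o=1$ otherwise. Call $o$ free if $\delta_o(b)\geq r_o$; all other orbits have $\delta_o(b)=0$. Given any $c_o\in t^{r_o}\cR$ for the free orbits, we construct $g\in\bK(\cR)$ such that $\hD_o(g)=c_o$ for free $o$, and $\hD_o(g)$ is a unit otherwise.

Choose one representative in each orbit, taking $i^*$ for $o^*$ whenever $i$ represents $o\neq o^*$. If the components have tails, then there are at least two components, since these types have no diagram automorphisms. In that case, choose the representatives of consecutive tail orbits in different components. Start from Lemma~\ref{lem:start} with all $u_\beta=1$, so that all minors are nonzero constants. For each free orbit, we prescribe $\hD_o$ by changing the minor at its representative $i$, as follows.
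\begin{itemize}
\item If $i\in\sC$, change the initial parameter $u_{\alpha_i}$.
\item If $i$ is square, use Lemma~\ref{lem:move}(3).
\item If $i$ is an inner tail node, its neighbors are not representatives, so $\det\hM_i$ is a unit. Use Lemma~\ref{lem:move}(1).
\item If $i$ is paired, use Lemma~\ref{lem:pairmove}. When $o\neq o^*$, this treats both orbits. When $o=o^*$, take $\hD_{i^*}=t$, and take $\hD_i$ to be the appropriate constant multiple of $c_o/t$.
\end{itemize}
By Lemma~\ref{lem:twisted}, the proof of Proposition~\ref{prop:sufficient} now applies with $Y=\prod_{o\text{ free}}t^{r_o}\cO/t^N\cO$. It gives $\mathbf z$ and $g$ with $\val\tau_o(\mathbf z,g)=\delta_o(b)$ for all $o$, and so $X_{x_0}(b)\neq\emptyset$.
\end{proof}

\end{document}
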